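\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[The Goursat problem for the hyperbolic Ernst equation]
{A direct solution of the Goursat problem \\ for the hyperbolic Ernst equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The interaction of two plane gravitational waves is governed by the hyperbolic Ernst equation in a triangle, with data on two sides whose derivatives may blow up at the corner. Lenells and Mauersberger proved a Riemann--Hilbert representation, uniqueness, conditional existence, and exact boundary asymptotics for this problem. We give short proofs of all four theorems. A change of coordinates removes the singularity of the data, and the equation becomes a first-order system whose nonlinear terms only rotate the phases of the unknowns. One application of the contraction principle then solves the problem for data of any size. The Riemann--Hilbert problem is solved by following the Lax pair along the four sides of a rectangle, and the boundary asymptotics come from a scalar linear ordinary differential equation. No singular integral equations are needed.
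\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Ernst observed in 1968 that a stationary axisymmetric vacuum spacetime is encoded in one complex potential \cite{E1968}. The same is true of the region in which two plane gravitational waves interact after a collision \cite{CF1984, G1991}. There the potential $\E(x,y)$ obeys the hyperbolic Ernst equation
\begin{align}\label{ernst}
(\re \E)\left(\E_{xy} - \frac{\E_x + \E_y}{2(1-x-y)}\right) = \E_x\E_y
\end{align}
in the triangle
$$D = \{(x,y) \in \R^2 \mid x \geq 0, \; y \geq 0, \; x+y<1\},$$
and the incoming waves prescribe its values on two characteristics:
\begin{align}\label{goursat}
\E(x,0) = \E_0(x), \qquad \E(0,y) = \E_1(y), \qquad x,y \in [0,1).
\end{align}
Lenells and Mauersberger \cite{LM} studied this Goursat problem for complex-valued data such that, for some integer $n \geq 2$ and some $\alpha \in [0,1)$,
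\begin{align}\label{data}
\begin{cases}
\E_0, \E_1 \in C([0,1)) \cap C^n((0,1)), \\
x^\alpha \E_{0x},\; y^\alpha \E_{1y} \in C([0,1)), \\
\E_0(0) = \E_1(0) = 1, \\
\re \E_0 > 0 \text{ and } \re \E_1 > 0 \text{ on } [0,1).
\end{cases}
\end{align}
Colliding waves correspond to $\alpha = 1/2$, so unbounded derivatives cannot be excluded. We reprove the four main theorems of \cite{LM} for this whole class of data, keeping their numbering:
\begin{itemize}
\item Theorem \ref{th1} recovers the solution from a Riemann--Hilbert (RH) problem built from the data. We also show that this RH problem is always solvable.
\item Theorem \ref{th2} gives uniqueness and the domain of dependence.
\item Theorem \ref{th3} gives existence and regularity in all of $D$. In \cite{LM}, existence requires that the RH problem be solvable, or that the data be small, or that they be real. None of these conditions is needed here.
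\item Theorem \ref{th4} gives the leading singularity of $\E_x$ at $x=0$ and of $\E_y$ at $y=0$.
\end{itemize}

The proofs rest on two observations. First, $x^\alpha\partial_x$ and $y^\alpha\partial_y$ are the coordinate vector fields $\partial_s$ and $\partial_t$ of another pair of null coordinates, in which the data are $C^1$ and the equation has continuous coefficients. Second, the functions $a = \E_s/(2\re\E)$ and $b = \E_t/(2\re\E)$ satisfy
$$a_t = (b - \bar b + q)a + pb, \qquad b_s = (a - \bar a + p)b + qa,$$
with explicit real coefficients $p$ and $q$. Since $b - \bar b$ and $a - \bar a$ are imaginary, the nonlinear terms contribute integrating factors of modulus one. The system therefore obeys the same bounds as a linear one, and it can be solved on an entire characteristic rectangle at once.

In \cite{LM} the argument runs in the other direction. The solution is constructed from a singular integral equation, whose dependence on $(x,y)$ must be controlled up to the singular edges, and Theorem \ref{th4} is obtained by inverting the integral operator on an edge. Those steps, and the separate treatment of real data, are absent here. We use only the contraction principle, the basic theory of linear ordinary differential equations (ODEs), and Cauchy's formula. This answers the question, raised in the introduction of \cite{LM}, whether existence and uniqueness can be reached by functional analytic methods.

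Solvability for large data is not in itself a new phenomenon. Hauser and Ernst \cite{HE1990, HE1991} treated the collision problem through a homogeneous Hilbert problem. They obtain existence and uniqueness for arbitrary $C^1$ data \cite[Theorem 1(vii)]{HE2001} by way of an equivalent Fredholm equation; see \cite[Theorem 3D.2]{HE1999}. Other approaches based on integrability are developed in \cite{FST1999, AG2004, PM2017}. On the PDE side, Moncrief \cite{M1981} proved global existence for smooth Gowdy spacetimes, Yurtsever \cite{Y1989} studied collisions with arbitrary polarization, and LeFloch and Stewart \cite{LS2011} handled rough polarized data with Riemann's function. Closest in spirit to our existence proof is the work of Keel and Tao \cite{KT1998} and of Brze\'zniak and Jendrej \cite{BJ2022} on wave maps from $\R^{1+1}$ to a sphere. There, small-data solutions are patched together with the help of Pohlmeyer's pointwise conservation law \cite{P1976}. The unimodular integrating factor above is the form that this law takes for \eqref{ernst}.

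Several other ingredients are borrowed. Null coordinates in which $x$ and $y$ are powers were used by Khan and Penrose \cite{KP1971} and Szekeres \cite{S1972}. The variables $a,b$ and the Lax pair go back to Neugebauer \cite{N1979}, and the exponentially weighted norm to Bielecki \cite{B1956}. The RH problem, and the factorization of the eigenfunction that solves it, are those of \cite{LM}. Our contribution is to combine these ideas into a short self-contained proof.

\subsection{Organization of the paper}
Section \ref{notationsec} fixes notation and Section \ref{resultsec} states the theorems. The first-order system is derived and solved in Section \ref{systemsec}, and its Lax pair is the subject of Section \ref{laxsec}. The four theorems are deduced in Section \ref{proofsec}. Section \ref{examplesec} specializes them to collinear polarization.

\section{Notation}\label{notationsec}
We write $\rho = 1-x-y$, $\hat\C = \C \cup \{\infty\}$,
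$\sigma_1 = \left(\begin{smallmatrix} 0&1\\1&0\end{smallmatrix}\right)$, and
$\sigma_3 = \left(\begin{smallmatrix} 1&0\\0&-1\end{smallmatrix}\right)$.
Square roots are principal.

\subsection{The spectral parameter}
Let $(x,y) \in D$. For $k \in \hat\C \setminus [x,1-y]$, put
$$\lambda(x,y,k^\pm) = \pm\sqrt{\frac{k-1+y}{k-x}},$$
where $k^+$ and $k^-$ label the two points over $k$ on the Riemann surface of the square root. The function $F_{(x,y)} = (1+\lambda)/(1-\lambda)$ identifies this surface with the $z$-sphere. All we need is its inverse. Define the Joukowski map
\begin{align}\label{kdef}
k(z) = x + \rho\,\frac{(z+1)^2}{4z} = 1-y + \rho\,\frac{(z-1)^2}{4z}.
\end{align}
It sends the unit circle onto $[x,1-y]$, and each side of the circle conformally onto the complement of this interval. Then $F_{(x,y)}^{-1}(z)$ equals $k(z)^+$ for $|z|>1$ and $k(z)^-$ for $|z|<1$.

\subsection{The contour $\Gamma$}
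The sets
$$J_0 = \{z \mid k(z) \in [0,x]\}, \qquad J_1 = \{z \mid k(z) \in [1-y,1]\}$$
are compact intervals with $-1 \in J_0 \subset (-\infty,0)$ and $1 \in J_1 \subset (0,\infty)$. Let $\Gamma_0$ and $\Gamma_1$ be any smooth clockwise Jordan curves whose interiors $\Omega_0 \supset J_0$ and $\Omega_1 \supset J_1$ have disjoint closures not containing $0$. Put $\Gamma = \Gamma_0 \cup \Gamma_1$, and let $\Omega_\infty$ be the third component of $\hat\C \setminus \Gamma$. It contains $0$ and $\infty$.

\subsection{Boundary values}
For $m$ analytic off $\Gamma$, we denote by $m_+$ its boundary values from the left, that is, from $\Omega_\infty$, and by $m_-$ those from the right. They may be understood either as continuous boundary values or in the usual $L^2$ (Smirnov class) sense; the proofs cover both. A statement such as $x^\alpha\E_x \in C(D)$ means that the function extends continuously from the interior. Derivatives at boundary points are one-sided.

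\section{Main results}\label{resultsec}
From now on, $\E_0$ and $\E_1$ satisfy \eqref{data}. The notion of solution is that of \cite{LM}.

\begin{definition}\label{soldef}
A \emph{$C^n$-solution} of the Goursat problem is a complex-valued function $\E \in C(D) \cap C^n(\Int D)$ with $\re\E>0$ in $D$ which satisfies \eqref{ernst} in $\Int D$, takes the values \eqref{goursat}, and obeys
$$x^\beta\E_x,\; y^\beta\E_y,\; x^\beta y^\beta \E_{xy} \in C(D)$$
for some $\beta \in [0,1)$. We then say that $\E$ has \emph{exponent} $\beta$.
\end{definition}

To formulate the RH problem, define\footnote{In the arXiv version of \cite{LM}, the denominator of $\V_1$ is misprinted as $2\re\E_0(y)$.}
$$\U_0 = \frac{1}{2\re\E_0}\begin{pmatrix} \overline{\E_{0x}} & \lambda\overline{\E_{0x}} \\ \lambda\E_{0x} & \E_{0x}\end{pmatrix}, \qquad
\V_1 = \frac{1}{2\re\E_1}\begin{pmatrix} \overline{\E_{1y}} & \lambda^{-1}\overline{\E_{1y}} \\ \lambda^{-1}\E_{1y} & \E_{1y}\end{pmatrix},$$
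with $\lambda = \lambda(x,0,k^\pm)$ in $\U_0$ and $\lambda = \lambda(0,y,k^\pm)$ in $\V_1$. For $k \in \hat\C\setminus[0,1]$, let $\Phi_0$ and $\Phi_1$ solve
\begin{align}\label{volterra}
\begin{split}
\Phi_0(x,k^\pm) &= I + \int_0^x (\U_0\Phi_0)(x',k^\pm)\,dx', \\
\Phi_1(y,k^\pm) &= I + \int_0^y (\V_1\Phi_1)(y',k^\pm)\,dy'.
\end{split}
\end{align}
The jump matrix is
\begin{align}\label{jump}
v(x,y,z) = \begin{cases} \Phi_0\big(x,F_{(x,y)}^{-1}(z)\big), & z \in \Gamma_0, \\ \Phi_1\big(y,F_{(x,y)}^{-1}(z)\big), & z \in \Gamma_1. \end{cases}
\end{align}
Where $\Gamma$ meets the unit circle, these expressions are defined by analytic continuation in $z$. The continuation is exhibited in Section \ref{rhsubsec}.

\begin{theorem}[Representation formula]\label{th1}
For every $(x,y) \in D$, the $2\times2$-matrix RH problem
\begin{align}\label{RH}
\begin{cases}
m(x,y,\cdot) \text{ is analytic in } \C\setminus\Gamma, \\
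m_+(x,y,z) = m_-(x,y,z)\,v(x,y,z), \quad z \in \Gamma, \\
m(x,y,z) = I + O(z^{-1}), \quad z \to \infty,
\end{cases}
\end{align}
has exactly one solution. Every $C^n$-solution of the Goursat problem satisfies
\begin{align}\label{recover}
\E(x,y) = \frac{1 + m_{11}(x,y,0) - m_{21}(x,y,0)}{1 + m_{11}(x,y,0) + m_{21}(x,y,0)}.
\end{align}
\end{theorem}

\begin{theorem}[Uniqueness]\label{th2}
There is at most one $C^n$-solution. Its value at $(x,y)$ depends only on $\E_0|_{[0,x]}$ and $\E_1|_{[0,y]}$.
\end{theorem}

\begin{theorem}[Existence and regularity]\label{th3}
For all data satisfying \eqref{data}, there is a $C^n$-solution in $D$ with exponent $\alpha$.
\end{theorem}

\begin{remark}
Theorem 3 of \cite{LM} asserts existence in $D \cap \{x+y<1-\delta\}$ under each of three additional hypotheses. All three assertions follow from Theorem \ref{th3} by restriction.
\end{remark}

\begin{theorem}[Boundary behavior]\label{th4}
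Suppose that $\alpha \in (0,1)$, and put $m_1 = \lim_{x\downarrow0}x^\alpha\E_{0x}(x)$ and $m_2 = \lim_{y\downarrow0}y^\alpha\E_{1y}(y)$. The $C^n$-solution satisfies
\begin{subequations}\label{limits}
\begin{align}\label{limitsa}
\lim_{x\downarrow0}x^\alpha\E_x(x,y) &= m_1\frac{\re\E_1(y)}{\sqrt{1-y}}\exp\bigg(i\int_0^y\frac{\im\E_{1y}}{\re\E_1}\,dy'\bigg), && y \in [0,1), \\ \label{limitsb}
\lim_{y\downarrow0}y^\alpha\E_y(x,y) &= m_2\frac{\re\E_0(x)}{\sqrt{1-x}}\exp\bigg(i\int_0^x\frac{\im\E_{0x}}{\re\E_0}\,dx'\bigg), && x \in [0,1).
\end{align}
\end{subequations}
Hence the moduli of these limits are $|m_1|\re\E_1(y)/\sqrt{1-y}$ and $|m_2|\re\E_0(x)/\sqrt{1-x}$.
\end{theorem}

\section{A first-order system}\label{systemsec}

\subsection{Regular coordinates}
Let
$$s = \frac{x^{1-\alpha}}{1-\alpha}, \qquad t = \frac{y^{1-\alpha}}{1-\alpha},$$
and let $\tilde D$ be the image of $D$. This change of variables is a homeomorphism, and a smooth diffeomorphism between the interiors. We use the same letter for a function in both coordinate systems. The functions $x(s)$ and $y(t)$ are $C^1$ up to the origin, with derivatives $x^\alpha$ and $y^\alpha$. Thus $\partial_s = x^\alpha\partial_x$ and $\partial_t = y^\alpha\partial_y$, and \eqref{ernst} becomes
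\begin{align}\label{ernstst}
\E_{st} - \frac{\E_s\E_t}{\re\E} = q\E_s + p\E_t, \qquad \text{where} \quad p = \frac{x^\alpha}{2\rho}, \quad q = \frac{y^\alpha}{2\rho}.
\end{align}
The coefficients $p,q$ are continuous on $\tilde D$. By \eqref{data}, the data are $C^1$ functions of $s$ and $t$, and
$$a_0(s) = \frac{x^\alpha\E_{0x}}{2\re\E_0}, \qquad b_1(t) = \frac{y^\alpha\E_{1y}}{2\re\E_1}$$
are continuous up to the origin and $C^{n-1}$ away from it.

We will study the system
\begin{subequations}\label{system}
\begin{align}\label{systema}
a_t &= (b-\bar b+q)a + pb, & a(s,0) &= a_0(s), \\ \label{systemb}
b_s &= (a-\bar a+p)b + qa, & b(0,t) &= b_1(t),
\end{align}
\end{subequations}
either on $\tilde D$ or on a \emph{rectangle}, by which we always mean a set $R = [0,s_*]\times[0,t_*] \subset \tilde D$ with $s_*,t_*>0$. A \emph{solution} is a pair of continuous complex-valued functions $a,b$ for which $a_t$ and $b_s$ exist and \eqref{system} holds.

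To connect \eqref{system} with \eqref{ernstst}, suppose that $f = \re\E>0$ and
\begin{align}\label{abdef}
\E_s = 2fa, \qquad \E_t = 2fb.
\end{align}
Then $f_s = (a+\bar a)f$ and $f_t = (b+\bar b)f$. Wherever $\E$ is $C^2$, differentiation of \eqref{abdef} gives
\begin{align}\label{identity}
a_t - (b-\bar b)a = b_s - (a-\bar a)b = \frac{1}{2f}\bigg(\E_{st} - \frac{\E_s\E_t}{f}\bigg).
\end{align}
So each of the two differential equations in \eqref{system} is equivalent to \eqref{ernstst} there.

\begin{lemma}[Reduction]\label{reductionlemma}
If $\E$ is a $C^n$-solution with exponent $\alpha$, then $\E \in C^1(\tilde D)$, and the pair $(a,b)$ defined by \eqref{abdef} solves \eqref{system} on $\tilde D$.
\end{lemma}
\begin{proof}
By hypothesis, $\E$, $\E_s$, $\E_t$, and $\E_{st}$ extend continuously to $\tilde D$. Apply the fundamental theorem of calculus on interior horizontal and vertical segments, and let the segments tend to the axes. This shows that $\E \in C^1(\tilde D)$, and that $(\E_s)_t$ and $(\E_t)_s$ exist and are continuous on $\tilde D$. Hence so are $a_t$ and $b_s$. The differential equations hold in the interior by \eqref{identity}, and on the axes by continuity. The boundary conditions follow from \eqref{goursat}.
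\end{proof}

\subsection{Solution of the system}

\begin{lemma}[Existence and uniqueness]\label{systemlemma}
The system \eqref{system} has exactly one solution on each rectangle, and exactly one on $\tilde D$.
\end{lemma}
\begin{proof}
Fix a rectangle $R$. Let $K = \max_R \rho^{-1}$, so that $0 \leq p,q \leq K$, and let $M$ bound $|a_0|$ and $|b_1|$ on the sides of $R$. For $\gamma>0$, the norms
$$\|g\|_\gamma = \max_R e^{-\gamma(s+t)}|g(s,t)|$$
on $C(R)$ are equivalent to the maximum norm, and $\|\int_0^t g\,dt'\|_\gamma \leq \gamma^{-1}\|g\|_\gamma$.

Given $b,h \in C(R)$ and a continuous function $w_0$, the linear ODE
$$w_t = (b-\bar b+q)w + h, \qquad w(s,0) = w_0(s),$$
has the solution
\begin{align}\label{duhamel}
w = e^{\theta}\bigg(w_0 + \int_0^t e^{-\theta}h\,dt'\bigg), \qquad \theta = \int_0^t (b-\bar b+q)\,dt',
\end{align}
where the integrals are taken at fixed $s$. Because $b-\bar b$ is imaginary, $|e^\theta| = \sqrt{(1-x)/\rho}$ lies in $[1,K]$. We obtain the following estimate, \emph{whose constant does not depend on $b$}:
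\begin{align}\label{key}
\|w\|_\gamma \leq K\big(\max|w_0| + \gamma^{-1}\|h\|_\gamma\big).
\end{align}

Let $A(b)$ be the solution $a$ of \eqref{systema} for a given $b$, that is, \eqref{duhamel} with $w_0 = a_0$ and $h = pb$. Let $B(a)$ be the solution $b$ of \eqref{systemb} for a given $a$; it obeys the same estimates as $A$, by symmetry. The solutions of \eqref{system} are the fixed points of the map $(a,b) \mapsto (A(b),B(a))$. By \eqref{key},
$$\|A(b)\|_\gamma \leq KM + K^2\gamma^{-1}\|b\|_\gamma.$$
Hence $A$ and $B$ preserve the closed bounded set
$$X = \{g \in C(R) \mid \|g\|_{2K^2} \leq 2KM\}.$$

Next, $w = A(b)-A(\tilde b)$ solves the ODE above with $w_0 = 0$ and
$$h = 2iA(\tilde b)\im(b-\tilde b) + p(b-\tilde b).$$
If $|A(\tilde b)| \leq N$ on $R$, then \eqref{key} yields
\begin{align}\label{lipschitz}
\|A(b)-A(\tilde b)\|_\gamma \leq K(2N+K)\gamma^{-1}\|b-\tilde b\|_\gamma.
\end{align}
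Take for $N$ a uniform bound for the functions in $X$, and take $\gamma = 2K(2N+K)$. Then our map is a contraction of $X\times X$ in the norm $\max(\|a\|_\gamma,\|b\|_\gamma)$, so it has a fixed point. Any two solutions on $R$ are bounded by some $N$, so \eqref{lipschitz} and its analog for $B$, with $\gamma$ large, show that they coincide.

Finally, the relative interiors of the rectangles cover $\tilde D$, and the intersection of two rectangles is a rectangle. The solutions therefore fit together to a unique solution on $\tilde D$.
\end{proof}

For the rest of the paper, $(a,b)$ denotes this solution.

\begin{lemma}[Regularity]\label{regularitylemma}
The functions $a$ and $b$ belong to $C^{n-1}(\Int\tilde D)$.
\end{lemma}
\begin{proof}
Let $C_s^j$ be the class of functions $g$ such that $g,\partial_sg,\dots,\partial_s^jg$ exist and are continuous on $\tilde D \cap \{s>0\}$, including the edge $t=0$. This class is stable under sums, products, conjugation, exponentiation, and $g \mapsto \int_0^t g\,dt'$. For $j \leq n-1$ it contains $p$, $q$, and $a_0$. Suppose that $a,b \in C_s^j$ with $j \leq n-2$. Then $b \in C_s^{j+1}$ by \eqref{systemb}, and consequently $a = A(b) \in C_s^{j+1}$ by \eqref{duhamel}. By induction, $a$ and $b$ have $n-1$ continuous $s$-derivatives in the interior. By symmetry, they also have $n-1$ continuous $t$-derivatives.

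Now suppose that $a,b \in C^j(\Int\tilde D)$ with $j \leq n-2$. Then $a_t \in C^j(\Int\tilde D)$ by \eqref{systema}. A distributional derivative of $a$ of order $j+1$ is either $\partial_s^{j+1}a$ or a derivative of $a_t$ of order $j$, so it is continuous. Thus $a$ is $C^{j+1}$, and likewise $b$. Induction completes the proof.
\end{proof}

\section{Lax pair and eigenfunctions}\label{laxsec}
For a nowhere vanishing function $\ell(s,t)$, consider the Lax pair
\begin{align}\label{lax}
\Phi_s = \U\Phi, \qquad \Phi_t = \V\Phi, \qquad \Phi(0,0) = I,
\end{align}
where
$$\U = \begin{pmatrix} \bar a & \ell\bar a \\ \ell a & a\end{pmatrix}, \qquad
\V = \begin{pmatrix} \bar b & \ell^{-1}\bar b \\ \ell^{-1}b & b\end{pmatrix}.$$

\begin{lemma}[Solution of the Lax pair]\label{laxlemma}
Let $R$ be a rectangle, and let $\ell \in C^1(R)$ be a nowhere vanishing solution of
\begin{align}\label{elleq}
\ell_s = p\,\ell(1-\ell^2), \qquad \ell_t = q\,\ell^{-1}(1-\ell^2).
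\end{align}
Then \eqref{lax} has a unique solution $\Phi \in C^1(R)$.
\end{lemma}
\begin{proof}
The derivatives $\U_t$ and $\V_s$ are continuous. Put $Z = \U_t-\V_s+\U\V-\V\U$ and $S = qa+pb$. By \eqref{system} and \eqref{elleq},
\begin{align*}
Z_{22} &= \big(a_t-(b-\bar b)a\big) - \big(b_s-(a-\bar a)b\big) = S-S = 0, \\
Z_{21} &= \ell\big(a_t-(b-\bar b)a\big) - \ell^{-1}\big(b_s-(a-\bar a)b\big) + \ell_ta + \ell^{-2}\ell_sb \\
&= (\ell-\ell^{-1})S + \ell^{-1}(1-\ell^2)S = 0.
\end{align*}
The entries $Z_{11}$ and $Z_{12}$ are the same expressions with $(a,b)$ replaced by $(\bar a,\bar b)$, which satisfies the same differential equations. So $Z=0$.

Define $\Phi$ by solving $\Phi_s = \U\Phi$ along $t=0$ and then $\Phi_t = \V\Phi$ along each vertical segment; no other choice is possible. By differentiable dependence on the parameter $s$, we have $\Phi \in C^1(R)$ and $(\Phi_s)_t = \V_s\Phi+\V\Phi_s$. Hence $W = \Phi_s-\U\Phi$ satisfies $W_t = \V W-Z\Phi = \V W$ and $W(s,0)=0$. Thus $W=0$.
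\end{proof}

The constants $\ell = \pm1$ satisfy \eqref{elleq}, and they produce the Ernst potential.

\begin{lemma}[Reconstruction]\label{reconstructionlemma}
There is a unique $\E \in C^1(\tilde D)$ such that
\begin{align}\label{Eeq}
\E_s = (\E+\bar\E)a, \qquad \E_t = (\E+\bar\E)b, \qquad \E(0,0) = 1.
\end{align}
It has positive real part. The solutions of \eqref{lax} for $\ell \equiv 1$ and $\ell \equiv -1$ are, respectively,
\begin{align}\label{Gdef}
G = \frac12\begin{pmatrix} \bar\E+1 & \bar\E-1 \\ \E-1 & \E+1\end{pmatrix} \qquad \text{and} \qquad \sigma_3G\sigma_3.
\end{align}
\end{lemma}
\begin{proof}
Uniqueness holds because \eqref{Eeq} is a real-linear ODE along each horizontal and vertical segment. By Lemma \ref{laxlemma}, the Lax pair with $\ell \equiv 1$ has a solution $\Phi$ on every rectangle, hence on $\tilde D$. The vector $\psi = \Phi\binom11$ solves
$$\psi_s = (\psi_1+\psi_2)\binom{\bar a}{a}, \qquad \psi_t = (\psi_1+\psi_2)\binom{\bar b}{b}, \qquad \psi(0,0) = \binom11.$$
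So does the vector with entries $\bar\psi_2,\bar\psi_1$. Hence $\psi_1 = \bar\psi_2$, and $\E = \psi_2$ satisfies \eqref{Eeq}. Its real part $f$ solves $f_s = (a+\bar a)f$ and $f_t = (b+\bar b)f$ with $f(0,0) = 1$, so $f>0$.

For $\ell \equiv 1$, both $\U$ and $\V$ annihilate $\binom{1}{-1}$, so $\Phi$ fixes this vector. Together with $\Phi\binom11 = \binom{\bar\E}{\E}$, this gives $\Phi = G$. Conjugating \eqref{lax} by $\sigma_3$ changes the sign of $\ell$.
\end{proof}

\section{Proofs of main results}\label{proofsec}
In this section, $\E$ is the function of Lemma \ref{reconstructionlemma}. Since \eqref{abdef} and \eqref{Eeq} are the same equations, Lemmas \ref{reductionlemma}, \ref{systemlemma}, and \ref{reconstructionlemma} show that
\begin{align}\label{onlyone}
\text{every $C^n$-solution with exponent $\alpha$ is equal to $\E$.}
\end{align}
The conditions in \eqref{data} and in Definition \ref{soldef} persist when the exponents are increased. The statements of Theorems \ref{th1} and \ref{th2} do not involve $\alpha$. In proving them, we may therefore assume that all data and solutions under consideration have the same exponent $\alpha$.

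\subsection{Proof of Theorem \ref{th1}}\label{rhsubsec}
Fix $(x_*,y_*) \in D$, with image $(s_*,t_*) \in \tilde D$, and let $k = k(z)$, $J_0$, $J_1$, and $\Gamma$ be the objects of Section \ref{notationsec} for this point. For $(s,t) \in R = [0,s_*]\times[0,t_*]$ and $z \in \hat\C\setminus(J_0\cup J_1)$, set
\begin{align}\label{elldef}
\ell(s,t,z) = \frac{z-1}{z+1}\,\sqrt{\frac{k-x_*}{k-x}}\,\sqrt{\frac{k-1+y}{k-1+y_*}}.
\end{align}
The first root is analytic and nonzero for $k \notin [x,x_*]$, hence for $z \notin J_0$. The second is analytic and nonzero for $k \notin [1-y_*,1-y]$, hence for $z \notin J_1$. Both equal $1$ at $z=0$ and $z=\infty$, so $\ell(s,t,\infty) = 1$ and $\ell(s,t,0) = -1$. By \eqref{kdef},
$$\ell^2 = \frac{k-1+y}{k-x}, \qquad 1-\ell^2 = \frac{\rho}{k-x},$$
and differentiating the first identity gives \eqref{elleq}. Moreover, $\ell = \lambda(x,y,k^+)$ for $|z|>1$ and $\ell = \lambda(x,y,k^-)$ for $|z|<1$. Indeed, in each case the two sides are continuous square roots of the same nonvanishing function on a connected set, and they agree at $z=\infty$ or at $z=0$.

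Let $T_{\rm bottom}(z)$ and $T_{\rm top}(z)$ be the transition matrices of the ODE $\Phi_s = \U\Phi$ from $s=0$ to $s=s_*$ along the bottom and top sides of $R$. Let $T_{\rm left}(z)$ and $T_{\rm right}(z)$ be those of $\Phi_t = \V\Phi$ from $t=0$ to $t=t_*$ along the left and right sides. Transition matrices are invertible. They are analytic in $z$ wherever the coefficients are, since the Picard series converges locally uniformly. We note three facts.
\begin{enumerate}[$(i)$]
\item All four matrices are analytic off $J_0\cup J_1$, and there
$$T_{\rm right}T_{\rm bottom} = T_{\rm top}T_{\rm left} =: T.$$
Indeed, both products equal $\Phi(s_*,t_*)$, with $\Phi$ as in Lemma \ref{laxlemma}. (If $s_*t_*=0$, the identity is trivial.) By Lemma \ref{reconstructionlemma}, $T(\infty) = G$ and $T(0) = \sigma_3G\sigma_3$, where $G$ is evaluated at $(s_*,t_*)$.

\item On the bottom side $\U\,ds = \U_0\,dx$, and on the left side $\V\,dt = \V_1\,dy$. Thus $T_{\rm bottom}$ and $T_{\rm left}$ are the analytic continuations of the two expressions in \eqref{jump}. So $v = T_{\rm bottom}$ on $\Gamma_0$ and $v = T_{\rm left}$ on $\Gamma_1$.

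\item On the top side, the second root in \eqref{elldef} is identically $1$, so $\ell$ is analytic off $J_0$. Since $\U$ involves only $\ell$, the matrix $T_{\rm top}$ is analytic off $J_0$. On the right side, the first root is identically $1$, so $\ell^{-1}$ is analytic off $J_1$. Since $\V$ involves only $\ell^{-1}$, the matrix $T_{\rm right}$ is analytic off $J_1$.
\end{enumerate}
Define
$$m(z) = G^{-1}\times\begin{cases} T_{\rm right}(z), & z \in \Omega_0, \\ T_{\rm top}(z), & z \in \Omega_1, \\ T(z), & z \in \Omega_\infty. \end{cases}$$
By $(i)$ and $(iii)$, each of the three pieces is analytic and invertible near the closure of its domain, and $m(\infty) = I$. By $(i)$ and $(ii)$, $m_+ = m_-v$ on $\Gamma$. So $m$ solves \eqref{RH}. If $\tilde m$ is another solution, then $\tilde m m^{-1}-I$ has no jump across $\Gamma$ and vanishes at infinity, so it is zero by Cauchy's formula.

Finally, $m(0) = G^{-1}\sigma_3G\sigma_3$ and $\det G = \re\E$. The first column of $m(0)$ is therefore given by
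$$m_{11} = \frac{1+|\E|^2}{2\re\E}, \qquad m_{21} = \frac{(1-\E)(1+\bar\E)}{2\re\E}.$$
Hence
$$1+m_{11}+m_{21} = \frac{1+\bar\E}{\re\E} \neq 0, \qquad 1+m_{11}-m_{21} = \E\,\frac{1+\bar\E}{\re\E}.$$
In view of \eqref{onlyone}, this proves \eqref{recover}. \qed

\subsection{Proof of Theorem \ref{th2}}
Uniqueness is \eqref{onlyone}. The second assertion is trivial if $xy=0$. Otherwise, $\E_0|_{[0,x]}$ and $\E_1|_{[0,y]}$ determine $a_0$ and $b_1$ on the sides of the rectangle $[0,s]\times[0,t]$. These determine $(a,b)$ on the rectangle by Lemma \ref{systemlemma}, and then $\E$ by \eqref{Eeq}. \qed

\subsection{Proof of Theorem \ref{th3}}
We check that $\E$ is a $C^n$-solution with exponent $\alpha$. We already know that $\re\E>0$ and $\E \in C^1(\tilde D)$. Since $a_t$ is continuous, \eqref{Eeq} shows that $\E_{st}$ is continuous on $\tilde D$. Thus $x^\alpha\E_x$, $y^\alpha\E_y$, and $x^\alpha y^\alpha\E_{xy}$ belong to $C(D)$.

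If $\E$ is $C^j$ in the interior for some $j \leq n-1$, then so are $\E_s$ and $\E_t$, by \eqref{Eeq} and Lemma \ref{regularitylemma}. Hence $\E \in C^n(\Int D)$. The Ernst equation follows from \eqref{identity} and \eqref{systema}. Lastly, $\E(\cdot,0)$ and $\E_0$ both solve $w_s = (w+\bar w)a_0$ with $w(0)=1$, so they are equal. In the same way, $\E(0,\cdot) = \E_1$. \qed

\subsection{Proof of Theorem \ref{th4}}
By Theorems \ref{th2} and \ref{th3}, the solution is $\E$. So $x^\alpha\E_x = 2(\re\E)a$ is continuous on $D$, and the limit in \eqref{limitsa} equals $2\re\E_1(y)\,a(0,t)$. Since $\alpha>0$, the coefficient $p$ vanishes on the edge $s=0$. There \eqref{systema} is the homogeneous linear ODE
$$a_t = (2i\im b_1+q)a, \qquad a(0,0) = \frac{m_1}{2},$$
in which
$$(2i\im b_1+q)\,dt = \bigg(i\,\frac{\im\E_{1y}}{\re\E_1}+\frac{1}{2(1-y)}\bigg)dy.$$
Integration gives \eqref{limitsa}. Exchanging the roles of $x$ and $y$ gives \eqref{limitsb}. \qed

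\section{An example: collinearly polarized waves}\label{examplesec}
The linear case, which has its own proof in \cite[Section 4]{LM}, follows by specialization. Let $\E_0 = e^{-V_0}$ and $\E_1 = e^{-V_1}$ with $V_0,V_1$ real. Then $\bar\E$ is a solution with the same data, so $\E$ is real by Theorem \ref{th2}. The substitution $\E = e^{-V}$ turns \eqref{ernst} into the Euler--Darboux equation $2\rho V_{xy} = V_x+V_y$. Its Goursat problem is thus uniquely solvable, and \eqref{limitsa} becomes
$$\lim_{x\downarrow0}x^\alpha V_x(x,y) = \frac{1}{\sqrt{1-y}}\lim_{x\downarrow0}x^\alpha V_{0x}(x).$$

The RH problem is now explicit. We have $\U_0 = -\frac12V_{0x}(I+\lambda\sigma_1)$ and $\V_1 = -\frac12V_{1y}(I+\lambda^{-1}\sigma_1)$. So $v = \sqrt{\E_j}\,e^{-\phi\sigma_1/2}$ on $\Gamma_j$, where
$$\phi = \int_0^x\lambda V_{0x}\,dx' \quad \text{on } \Gamma_0, \qquad \phi = \int_0^y\lambda^{-1}V_{1y}\,dy' \quad \text{on } \Gamma_1.$$
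Let $\mu(z) = \frac{1}{2\pi i}\int_\Gamma\frac{\phi(z')}{z'-z}\,dz'$, so that $\mu_+-\mu_- = \phi$. Then $m = e^{-\mu\sigma_1/2}$ in $\Omega_\infty$ and $m = \E_j^{-1/2}e^{-\mu\sigma_1/2}$ in $\Omega_j$ for $j=0,1$. Formula \eqref{recover} gives $e^{-V} = e^{\mu(0)/2}$. Both $V$ and $\mu$ are linear in $(V_0,V_1)$, so this identity persists when both exponents are multiplied by any real number. Therefore
$$V(x,y) = -\frac{\mu(0)}{2} = -\frac{1}{4\pi i}\int_\Gamma\frac{\phi(z)}{z}\,dz,$$
which is the scalar representation found in \cite{LM}.

\begin{thebibliography}{99}

\bibitem{AG2004}
G. A. Alekseev and J. B. Griffiths, Collision of plane gravitational and electromagnetic waves in a Minkowski background: solution of the characteristic initial value problem, {\it Class. Quantum Grav.} {\bf 21} (2004), 5623--5654.

\bibitem{B1956}
A. Bielecki, Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires, {\it Bull. Acad. Polon. Sci. Cl. III} {\bf 4} (1956), 261--264.

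\bibitem{BJ2022}
Z. Brze\'zniak and J. Jendrej, Statistical mechanics of the wave maps equation in dimension $1+1$, arXiv:2206.13605.

\bibitem{CF1984}
S. Chandrasekhar and V. Ferrari, On the Nutku--Halil solution for colliding impulsive gravitational waves, {\it Proc. Roy. Soc. London Ser. A} {\bf 396} (1984), 55--74.

\bibitem{E1968}
F. J. Ernst, New formulation of the axially symmetric gravitational field problem, {\it Phys. Rev.} {\bf 167} (1968), 1175--1178.

\bibitem{FST1999}
A. S. Fokas, L.-Y. Sung, and D. Tsoubelis, The inverse spectral method for colliding gravitational waves, {\it Math. Phys. Anal. Geom.} {\bf 1} (1999), 313--330.

\bibitem{G1991}
J. B. Griffiths, {\it Colliding plane waves in general relativity}, Oxford University Press, 1991.

\bibitem{HE1990}
I. Hauser and F. J. Ernst, Initial value problem for colliding gravitational plane waves. III, {\it J. Math. Phys.} {\bf 31} (1990), 871--881.

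\bibitem{HE1991}
I. Hauser and F. J. Ernst, Initial value problem for colliding gravitational plane waves. IV, {\it J. Math. Phys.} {\bf 32} (1991), 198--209.

\bibitem{HE1999}
I. Hauser and F. J. Ernst, Group structure of the solution manifold of the hyperbolic Ernst equation: general study of the subject and detailed elaboration of mathematical proofs, arXiv:gr-qc/9903104.

\bibitem{HE2001}
I. Hauser and F. J. Ernst, Proof of a generalized Geroch conjecture for the hyperbolic Ernst equation, {\it Gen. Relativ. Gravit.} {\bf 33} (2001), 195--293; arXiv:gr-qc/0002049.

\bibitem{KT1998}
M. Keel and T. Tao, Local and global well-posedness of wave maps on $\R^{1+1}$ for rough data, {\it Internat. Math. Res. Notices} (1998), 1117--1156.

\bibitem{KP1971}
K. A. Khan and R. Penrose, Scattering of two impulsive gravitational plane waves, {\it Nature} {\bf 229} (1971), 185--186.

\bibitem{LS2011}
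P. G. LeFloch and J. M. Stewart, The characteristic initial value problem for plane symmetric spacetimes with weak regularity, {\it Class. Quantum Grav.} {\bf 28} (2011); arXiv:1004.2343.

\bibitem{LM}
J. Lenells and J. Mauersberger, The hyperbolic Ernst equation in a triangular domain, {\it Anal. Math. Phys.} {\bf 10} (2020); arXiv:1808.08365.

\bibitem{M1981}
V. Moncrief, Global properties of Gowdy spacetimes with $T^3\times\R$ topology, {\it Ann. Physics} {\bf 132} (1981), 87--107.

\bibitem{N1979}
G. Neugebauer, B\"acklund transformations of axially symmetric stationary gravitational fields, {\it J. Phys. A} {\bf 12} (1979), L67--L70.

\bibitem{PM2017}
S. Palenta and R. Meinel, A continuous Riemann--Hilbert problem for colliding plane gravitational waves, {\it Class. Quantum Grav.} {\bf 34} (2017); arXiv:1701.01296.

\bibitem{P1976}
K. Pohlmeyer, Integrable Hamiltonian systems and interactions through quadratic constraints, {\it Comm. Math. Phys.} {\bf 46} (1976), 207--221.

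\bibitem{S1972}
P. Szekeres, Colliding plane gravitational waves, {\it J. Math. Phys.} {\bf 13} (1972), 286--294.

\bibitem{Y1989}
U. Yurtsever, Singularities and horizons in the collisions of gravitational waves, {\it Phys. Rev. D} {\bf 40} (1989), 329--359.

\end{thebibliography}

\end{document}
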